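\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal PCA for Arbitrarily Heteroscedastic and Incomplete Data}
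\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many datasets each entry has its own noise level and many entries are missing. This paper determines how well a low-rank signal can be estimated from such data. The noise variances may form any pattern, whether dense, banded or supported on a sparse graph. We require only that each entry has small precision and that each row and column has bounded total precision. We prove a variational formula for the mutual information that holds for every such pattern, every fixed rank and arbitrary priors on the rows of the factors, with a nonasymptotic error bound. Formulas of this kind were known for finitely many blocks and for other special structures. For Gaussian factors, the formula reduces to one quadratic vector equation per component. We show that a weighted PCA followed by a convex refitting step attains the resulting optimal error in polynomial time. The same error bound holds for non-Gaussian factors and noise with the same second moments, so the method is minimax optimal with the exact constant.
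\end{abstract}

{\small\noindent\textbf{Key words.} principal component analysis, variance profile, missing data, mutual information, optimal weighting

\noindent\textbf{AMS subject classifications.} 62H25, 62B10, 62C20}

\section{Introduction}
Principal component analysis (PCA) gives every entry of a data matrix the same influence, which wastes information when the entries differ in quality. Hong, Yang, Fessler and Balzano \cite{hong} found the best weights for PCA when the samples fall into a fixed number of blocks with one noise variance per block. They closed by asking what happens without blocks, what to do when the noise also varies across features, and whether any other method can beat weighted PCA. Behind these lies one question: \emph{given the noise variance of every entry, what is the best achievable error, and can an efficient method achieve it?}

This paper answers that question in the high-dimensional regime, without assuming any structure in the variances.

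\subsection{Heteroscedastic and incomplete data}
A spectroscopic survey reports a separate variance for each object and wavelength. Each object covers its own window of rest-frame wavelengths, so the observed entries form a band. In ratings data and sensor networks they form a sparse graph. Such \emph{variance profiles} are not close to any profile with a few blocks.

This matters because the existing exact theories track finitely many overlaps between signal and estimate, typically one per block. A band has an unbounded number of weakly coupled regions. Each may be above, at or below its own phase transition, and even the sign of a component may be impossible to align between distant regions.

\subsection{Weighted PCA}
Let $v_{ij}$ be the noise variance of entry $Y_{ij}$, and let $S_{ij}=1/v_{ij}$ be its precision, with $S_{ij}=0$ if the entry is missing. For a component with signal variance $\lambda$, we use singular vectors of the matrix with entries
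\begin{equation}\label{eq:weights}
\frac{\sqrt\lambda\,S_{ij}\,Y_{ij}}{\sqrt{\big(1+\lambda\sum_{l}S_{il}\big)\big(1+\lambda\sum_{l}S_{lj}\big)}} .
\end{equation}
Each entry is divided by its variance, and each row and column is then discounted according to its total signal-to-noise ratio. For samplewise noise these are the weights of \cite{hong}. In general, \eqref{eq:weights} is a normalized form of the linearized message passing matrix of Pak, Ko and Krzakala \cite{pak}.

\subsection{Contribution of this paper}
Let $N$ be the number of features plus the number of samples, and let $\eps$ bound the precision of any one entry.
\begin{itemize}
\item \textbf{Exact limits for every profile.} For any fixed rank and arbitrary priors, the mutual information equals an explicit variational formula up to an error $O(N\eps^{1/30})$ (Theorem~\ref{thm:info}). No relation between $\eps$ and $N$ is needed, so graphs of large constant degree are included.
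\item \textbf{An explicit optimal error.} For Gaussian factors, the best recovery of a component is given by the largest solution of $q_i=\lambda(Sq)_i/(1+\lambda(Sq)_i)$ (Theorem~\ref{thm:lower}).
\item \textbf{An efficient method that attains it.} PCA with the weights \eqref{eq:weights}, followed by a convex refitting step, attains this error for every profile as $\eps\to0$ (Theorem~\ref{thm:upper}). It needs no spectral gap, no connectivity and no distance from the phase transition.
\end{itemize}

\subsection{Related works}
For homoscedastic noise, the mutual information was determined in \cite{barbier,lelarge,miolane}. Reeves \cite{reeves} and Chen, Mourrat and Xia \cite{cmx} treat general fully connected models with overlaps of fixed dimension, and our formula has the same form as theirs. Behne and Reeves \cite{behne} solve the rank-one model with a fixed number of blocks, and deduce that the method of \cite{hong} is optimal there for Gaussian factors. Guionnet, Ko, Krzakala and Zdeborov\'a \cite{gkkz} treat finite rank when the precision profile is positive semidefinite and either has finitely many blocks or converges uniformly to a kernel bounded above and below. Particular banded profiles appear as a proof device in \cite{barbier}. For general graphs, \cite{abbe,polyanskiy} give upper bounds on the information.

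On the algorithmic side, the matrix of \cite{pak} was analyzed for block profiles in \cite{mergny,bandeira}. Zhang and Mondelli \cite{zhang} obtain limits and a spectral method at rank one for separable noise covariances, including correlated noise, which we do not consider. Their matrix has the form \eqref{eq:weights} when the covariances are diagonal. De and Kunisky \cite{de} prove detection lower bounds for general profiles with precisions $O(1/N)$, and suggest that the spectral threshold remains the right one without blocks. To our knowledge, neither the exact limits nor a method attaining them were known for general profiles.

Several ingredients of our proofs are borrowed. Convexity and monotonicity of the free energy are central in \cite{cmx}. Removing posterior correlations with a little side information is as in \cite{montanari}, and controlling a data-dependent choice by mutual information is as in \cite{russo}. The principle that uniformly weak interactions behave like a mean field on any graph is known for Potts models \cite{basak}. Self-avoiding paths and held-out entries are used for estimation in \cite{hopkins}, and Grothendieck's inequality in \cite{guedon}. The main new steps are a decoupling inequality that treats all local overlaps at once (Lemma~\ref{lem:decouple}) and a description of the weighted PCA subspace that needs no spectral gap (Lemma~\ref{lem:subspace}).

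\subsection{Organization of the paper}
Section~\ref{sec:main} states the results and Section~\ref{sec:comp} compares them with known cases. Sections~\ref{sec:info}--\ref{sec:upper} prove the three theorems, with some calculations deferred to the appendices.

\section{Main results: optimal performance and optimal weights}\label{sec:main}
We number the features $1,\dots,d$ and the samples $d+1,\dots,N$.

\medskip\noindent\textbf{Setting:} The rank $k$ and a constant $K\ge1$ are fixed.
\begin{enumerate}[label=(\alph*)]
\item Each index $i$ has a latent vector $x_i\in\R^k$. For $i<j$ we observe
\begin{equation}\label{eq:model}
Y_{ij}=X_{ij}+\sqrt{v_{ij}}\,E_{ij},\qquad X_{ij}=x_i^\top\Theta x_j,\qquad \Theta=\diag(\theta_1,\dots,\theta_k),
\end{equation}
where $v_{ij}\in(0,\infty]$ and $v_{ij}=\infty$ means that the entry is missing. The signal variances $\lambda_a=\theta_a^2$, with $\theta_a>0$, satisfy $K\ge\lambda_1\ge\dots\ge\lambda_k$. All the $x_i$ and $E_{ij}$ are independent, and they need not be identically distributed. The $E_{ij}$ have mean zero and variance one, $\E E_{ij}^8\le K$, and $\E\|x_i\|^8\le K$.
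\item The symmetric $N\times N$ matrix $S$ with entries $S_{ij}=1/v_{ij}$ and zero diagonal satisfies
\[
\max_i\sum_jS_{ij}\le K,\qquad \max_{i,j}S_{ij}\le\eps,\qquad\text{where }\eps\in[1/N,1].
\]
\end{enumerate}
A data matrix corresponds to the \emph{rectangular case}, in which only pairs with $i\le d<j$ are observed. Its $a$th component is $u_a=(x_{1a},\dots,x_{da})$. The setting also covers symmetric data. The \emph{Gaussian model} is the case of standard Gaussian $x_i$ and $E_{ij}$, and we take $K$ large enough to include it. We measure errors by $\|M\|_S^2=\sum_{i<j}S_{ij}M_{ij}^2$, so the natural scale of risks and informations is $N$. The letters $C,c$ denote positive constants that depend only on $K$ and $k$, and $\circ$ is the entrywise product.

\medskip
For a random vector $\xi$, let $\sD(\xi)$ be the Kullback--Leibler divergence of the law of $\xi+g$ from that of $g$, where $g$ is an independent standard Gaussian vector. Thus $I(\xi;\xi+g)=\frac12\E\|\xi\|^2-\sD(\xi)$. For symmetric $k\times k$ matrices $R\succeq0$ and $Q$, set
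\[
\psi_i(R)=\sD(R^{1/2}x_i),\qquad \psi_i^*(Q)=\sup_{R\succeq0}\big\{\tfrac12\tr(RQ)-\psi_i(R)\big\}.
\]
These functions depend only on the prior of $x_i$.

\begin{theorem}[Mutual information for every variance profile]\label{thm:info}
Suppose that the noise is Gaussian, and let
\begin{equation}\label{eq:formula}
I^\star(S)=\frac12\E\|X\|_S^2-\sup_{Q_1,\dots,Q_N\succeq0}\bigg\{\frac12\sum_{i<j}S_{ij}\tr(\Theta Q_i\Theta Q_j)-\sum_i\psi_i^*(Q_i)\bigg\}.
\end{equation}
Then $\;I^\star(S)-CN\eps^{1/30}\le I(x;Y)\le I^\star(S)$.
\end{theorem}

For Gaussian factors the optimization can be solved. Given a symmetric nonnegative matrix $T$, let $q(T)\in[0,1)^N$ be the largest solution of
\begin{equation}\label{eq:fixed}
q_i=\frac{(Tq)_i}{1+(Tq)_i},\qquad i=1,\dots,N.
\end{equation}
It is the decreasing limit of iterating \eqref{eq:fixed} from the all-ones vector, so it is nondecreasing in $T$. Define
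\[
q^a=q(\lambda_aS),\qquad \cR^\star=\sum_{a=1}^k\lambda_a\sum_{i<j}S_{ij}\,(1-q_i^aq_j^a),\qquad r_a^\star=\frac1d\sum_{i\le d}q_i^a .
\]

\begin{theorem}[Limits on the performance of any method]\label{thm:lower}
In the Gaussian model, every estimator $\hat X$ and every unit-norm estimator $\hat u$, possibly randomized, satisfy
\[
\E\|\hat X-X\|_S^2\ge\cR^\star-CN\eps^{1/120},\qquad \frac1d\,\E\ip{\hat u}{u_a}^2\le r_a^\star+C\frac Nd\,\eps^{1/240}.
\]
\end{theorem}

The matching estimator uses $S$, the $\lambda_a$ and one tuning parameter $B\ge2$. We view $Y$ as a symmetric $N\times N$ matrix with zeros at missing entries.
\begin{enumerate}
\item \emph{Holding out.} Set aside each pair independently with probability $p=B^{-1/5}$. Let $\omega_{ij}$ indicate the pairs set aside, and let $S'_{ij}=(1-\omega_{ij})S_{ij}$.
\item \emph{Weighted PCA.} For each $a$, form
\[
D_a=I+\lambda_a\diag(S'\one),\qquad \tilde Y_a=\theta_aD_a^{-1/2}(S'\circ Y)D_a^{-1/2}.
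\]
Let $V$ be the span of the vectors $D_a^{-1/2}y$, over all $a$ and all eigenvectors $y$ of $\tilde Y_a$ with eigenvalue within $\delta=B^{-7}$ of $1$. Let $P^\perp$ be the orthogonal projection onto $V^\perp$.
\item \emph{Refitting.} Let $\hat X$ minimize
\begin{equation}\label{eq:refit}
\|M\|_S^2-\frac2p\sum_{i<j}\omega_{ij}S_{ij}Y_{ij}M_{ij}+B^3\tr(P^\perp M)\quad\text{over}\quad \cK=\{M\succeq0:\max_iM_{ii}\le B^2\}.
\end{equation}
\end{enumerate}
In the rectangular case, step 2 is a singular value decomposition of \eqref{eq:weights} on the retained entries. Step 3 is a semidefinite program, which can be solved to any prescribed accuracy in polynomial time.

\begin{theorem}[Optimality of weighted PCA with refitting]\label{thm:upper}
Suppose that $\E x_ix_i^\top=I$ for all $i$. The factors and noise need not be Gaussian. For each $B\ge2$ there is $\eps_0>0$, depending only on $B,K,k$, such that whenever $\eps\le\eps_0$,
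\[
\E\|\hat X-X\|_S^2\le\cR^\star+CNB^{-1/15}.
\]
\end{theorem}

Recovering a whole component requires some connectivity, since disconnected parts of the data have unrelated signs. Write $\|M\|_{\infty\to1}=\max\{y^\top Mz:y,z\in[-1,1]^N\}$.

\begin{corollary}[Optimal recovery of the components]\label{cor:comp}
Consider the rectangular Gaussian model with $d\ge N/K$ and $\lambda_a-\lambda_{a+1}\ge1/K$ for all $a$, where $\lambda_{k+1}=0$. Suppose that $\|S-S^0\|_{\infty\to1}\le N\eps^{1/4}$ for some rectangular profile $S^0$ with $S^0_{ij}\ge1/(KN)$ for $i\le d<j$. Let $\hat u_a$ be the $a$th left singular vector of $(\hat X_{ij})_{i\le d<j}$. For each $\gamma>0$, if $B$ is large enough and then $\eps$ is small enough, $\E\ip{\hat u_a}{u_a}^2/d\ge r_a^\star-\gamma$.
\end{corollary}

The corollary is proved in Appendix~\ref{app:comp}. Its condition on $S$ holds when all precisions are of order $1/N$. By Lemma~\ref{lem:noise}(a), it also holds with high probability when entries are missing independently and the expected precisions are of that order.

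\begin{remark}[Minimax optimality]
Among all distributions allowed in Theorem~\ref{thm:upper}, the minimax risk is $\cR^\star+o(N)$ as $\eps\to0$, uniformly over profiles. The Gaussian model is least favorable.
\end{remark}

\begin{remark}[Optimal error for other priors]
For Gaussian noise, the mutual information at profile $tS$ is concave in $t$, and its derivative at $t=1$ is $\frac12\E\|X-\E[X|Y]\|_S^2$ \cite{guo}. For any $t\in(0,1]$, Theorem~\ref{thm:info} therefore places the Bayes risk between $\frac2t[I^\star(S+tS)-I^\star(S)]$ and $\frac2t[I^\star(S)-I^\star(S-tS)]$, up to $CN\eps^{1/30}/t$.
\end{remark}

\begin{remark}[The role of refitting]
One eigenvector per component cannot suffice for every profile. If $S$ has many disconnected blocks, an eigenvector typically lives on just one of them. Step 3 assembles the estimate from many eigenvectors.
\end{remark}

\section{Comparison with existing results}\label{sec:comp}

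\subsection{Comparison of weights}
After dividing the data by $\sqrt d$, the noise of \cite{hong} corresponds to $S_{ij}=1/(dv_\ell)$ for each of the $c_\ell d$ samples $j$ in block $\ell$. The row factors in \eqref{eq:weights} are then constant, and the squared column factors are proportional to $1/(v_\ell(1+v_\ell/\lambda))$. In \eqref{eq:fixed}, all features share a value $r$, and the samples of block $\ell$ have $q_j=r/(v_\ell/\lambda+r)$. When $r>0$, the equation for the features reads
\[
\sum_\ell\frac{c_\ell}{v_\ell/\lambda}\,\frac{1-r}{v_\ell/\lambda+r}=1 .
\]
These are the optimal weights and performance found in \cite{hong}.

\subsection{Comparison with homoscedastic noise}
When precision is spread evenly over rows and columns, its arrangement does not matter.

\begin{proposition}[Balanced profiles]
In the rectangular case, suppose that all features have the same prior and total precision, and likewise all samples. Then $I^\star(S)=I^\star(\bar S)$, where $\bar S$ is the constant rectangular profile with the same sum. If instead all $N$ indices have the same prior and total precision, the same holds with $\bar S$ constant off the diagonal.
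\end{proposition}

\begin{proof}
With $s_i=\sum_jS_{ij}>0$, the objective in \eqref{eq:formula} equals
\[
\sum_{i<j}S_{ij}\big[\tfrac12\tr(\Theta Q_i\Theta Q_j)-\psi_i^*(Q_i)/s_i-\psi_j^*(Q_j)/s_j\big].
\]
In the first case every bracket is the same function of $(Q_i,Q_j)$, so it suffices to use one matrix for the features and one for the samples. In the second case one matrix suffices, since $2\tr(\Theta Q_i\Theta Q_j)\le\tr[(\Theta Q_i)^2]+\tr[(\Theta Q_j)^2]$.
\end{proof}

Thus the formulas of \cite{lelarge,miolane} for complete graphs hold on every regular or biregular graph of large degree, including bands, hypercubes and expanders.

\subsection{Comparison of phase transitions}
Let $\mathcal A=\frac12\sum_a\lambda_a(q^a)^\top Sq^a$ be the gain of $\cR^\star$ over the zero estimator.

\begin{proposition}[Phase transition]
Let $\varrho=\max_{y\in[0,1]^N}y^\top(\lambda_1S-I)y/N$. Then $c\varrho^3\le\mathcal A/N\le C\varrho^{1/3}$. If $\max S_{ij}\le K/N$, then $K^{-4}(\lambda_1\|S\|_\op-1)_+\le\varrho\le(\lambda_1\|S\|_\op-1)_+$.
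\end{proposition}

\begin{proof}
By \eqref{eq:fixed}, $\sum_i(q_i^a)^3\le(q^a)^\top(\lambda_aS-I)q^a\le N\varrho$, so $\mathcal A\le C\sum_a\|q^a\|_1\le CN\varrho^{1/3}$. Conversely, let $y$ attain $\varrho$. Lemma~\ref{lem:fixed} below gives $\mathcal A\ge\cG_{\lambda_1S}(ty)\ge N(t^2\varrho/2-t^3)$ for $t\le1/2$, and we take $t=\varrho/(4K^2)$. For the last claim, if $\lambda_1\|S\|_\op\ge1$, a nonnegative unit Perron vector of $S$ has entries at most $K^2/\sqrt N$. Rescale it to lie in $[0,1]^N$.
\end{proof}

For dense profiles in the Gaussian model, the threshold $\lambda_1\|S\|_\op=1$ suggested in \cite{de} is therefore sharp for estimation and is attained in polynomial time. For sparse profiles, $\varrho$ takes its place.

\section{Proof of the mutual information formula}\label{sec:info}
Both inequalities in Theorem~\ref{thm:info} come from tangent planes of one convex function. The work lies in computing the slope of the second plane.

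\subsection{Notation and preliminaries}
We treat a slightly larger model, which Section~\ref{sec:lower} needs. There is a finite family of observations $e$. Each is attached to a pair $i\ne j$ and reveals $x_i^\top A_ex_j$ in standard Gaussian noise, where $A_e\in\R^{k\times k}$. Let $s_{ij}$ be the sum of $\|A_e\|_\op^2$ over the observations attached to $\{i,j\}$. We assume $\sum_js_{ij}\le K_1$ and $s_{ij}\le K_1\eps$, with $K_1=2K^2$. The model \eqref{eq:model} has $A_e=\sqrt{S_{ij}}\,\Theta$.

For $N$-tuples of $k\times k$ matrices, write $\ip M{M'}=\sum_i\tr(M_i^\top M_i')$ and $\|M\|^2=\ip MM$, and read $\preceq$ componentwise. Define $(\cS M)_i=\sum_{e\ni i}A_eM_jA_e^\top$, where $j$ is the other end of $e$ and $A_e$ is transposed if $i$ is its second index. The map $\cS$ is self-adjoint and preserves $\succeq0$. Let
\[
\Phi(Q)=\tfrac14\ip Q{\cS Q}-\sum_i\psi_i^*(Q_i),\qquad\Phi^\star=\sup_{Q\succeq0}\Phi(Q).
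\]

We use the following facts about Gaussian channels \cite{guo,rpd}; see also \cite[Section 2]{cmx}. Let $\xi$ have a finite fourth moment. The channel $A\xi+g$ depends on $A$ only through $R=A^\top A$. If $\mu$ and $\Sigma$ are the posterior mean and covariance of $\xi$, then $R\mapsto\sD(R^{1/2}\xi)$ is convex and continuously differentiable on $\{R\succeq0\}$. Its gradient is $\frac12\E\mu\mu^\top$, which is nondecreasing for $\preceq$. For bounded $\xi$, its second derivative in direction $G$ is $\frac12\E\tr(G\Sigma G\Sigma)$.

Let $F(t,R)$ be $\sD$ of the vector formed by all $\sqrt t\,x_i^\top A_ex_j$ and all $R_i^{1/2}x_i$. Let $\cY$ denote the corresponding noisy observations, and let $m_i=\E[x_i|\cY]$. Then $F$ is jointly convex, $F(0,R)=\sum_i\psi_i(R_i)$, and
\begin{equation}\label{eq:grad}
\partial_tF=\frac12\sum_e\E\big(\E[x_i^\top A_ex_j\mid\cY]\big)^2,\qquad\nabla_{R_i}F=\frac12\E\,m_im_i^\top .
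\end{equation}
Theorem~\ref{thm:info} is a special case of
\begin{equation}\label{eq:goal}
\Phi^\star\le F(1,0)\le\Phi^\star+CN\eps^{1/30}.
\end{equation}

\subsection{Lower bound}
The case $\alpha=0$ of the next lemma is the first inequality in \eqref{eq:goal}.

\begin{lemma}[Tangent plane at $t=0$]\label{lem:tangent}
For every tuple $Q\succeq0$ and every $\alpha\ge0$,
\[
\min\{F(1,0),\Phi^\star\}\ge\tfrac14\ip Q{\cS Q}-\sum_i\psi_i^*(Q_i-\alpha I)-C(\alpha+\alpha^2)N .
\]
\end{lemma}

\begin{proof}
We may assume that each $\psi_i^*(Q_i-\alpha I)$ is finite. Let $\alpha'>\alpha$. The function $\frac12\tr R(Q_i-\alpha'I)-\psi_i(R)$ then tends to $-\infty$ as $\tr R\to\infty$, so it has a maximizer $R_i\succeq0$. Put $Q_i'=2\nabla\psi_i(R_i)$, so that $0\preceq Q_i'\preceq\E x_ix_i^\top\preceq CI$. The optimality conditions are
\[
Q_i'\succeq Q_i-\alpha'I,\qquad\tr R_iQ_i'=\tr R_i(Q_i-\alpha'I).
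\]
By convexity, $\psi_i^*(Q_i')=\frac12\tr R_iQ_i'-\psi_i(R_i)\le\psi_i^*(Q_i-\alpha I)$. Since $\cS$ preserves order, $\ip Q{\cS Q}\le\ip{Q'}{\cS Q'}+C(\alpha'+\alpha'^2)N$. Hence $\Phi(Q')$ is at least the claimed bound, with $\alpha'$ in the error term.

At $t=0$ the posterior is a product measure and the $m_i$ are independent, so \eqref{eq:grad} gives $\partial_tF(0,R)=\frac14\ip{Q'}{\cS Q'}$. Convexity yields
\[
F(1,0)\ge F(0,R)+\partial_tF(0,R)-\tfrac12\ip R{Q'}=\Phi(Q').
\]
Also $\Phi^\star\ge\Phi(Q')$. Now let $\alpha'\downarrow\alpha$.
\end{proof}

\subsection{Decoupling the local overlaps}
The identity for $\partial_tF$ used above survives at $t=1$ as an approximate inequality.

\begin{lemma}[Decoupling]\label{lem:decouple}
Suppose that $\|x_i\|\le b$ for all $i$, where $b\ge1$, and let $h=\eps^{1/8}$. There is $\eta\in[0,h]$ such that $Q=2\nabla_RF(1,\eta I)$ satisfies
\[
\partial_tF(1,\eta I)\le\tfrac14\ip Q{\cS Q}+Cb^8Nh .
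\]
\end{lemma}

\begin{proof}
\emph{Choice of $\eta$.} Let $Q(\eta)=2\nabla_RF(1,\eta I)$ and $\tau(\eta)=\sum_i\tr Q_i(\eta)$. The function $\tau$ is nondecreasing with values in $[0,Nb^2]$. Averaging over $[0,h]$ gives an $\eta$ with
\begin{equation}\label{eq:eta}
\tau'(\eta)+h^{-2}\big(\tau(\eta+h^2)-\tau(\eta)\big)\le2Nb^2/h .
\end{equation}
Let $\cY$ be the data at $(1,\eta I)$, and let $M_i=m_im_i^\top$. Then $Q=Q(\eta)=\E M$. Put $Q^+=Q(\eta+h^2)\succeq Q$.

\emph{Posterior correlations.} Let $\Sigma_{ij}$ be the posterior covariance of $x_i$ and $x_j$, so that $\tau'(\eta)=\sum_{i,j}\E\|\Sigma_{ij}\|_\F^2$. The quantities $\E[x_i^\top A_ex_j|\cY]$ and $m_i^\top A_em_j$ differ by $\tr(A_e^\top\Sigma_{ij})$, and both are at most $b^2\|A_e\|_\op$ in absolute value. Also $\ip M{\cS M}=2\sum_e(m_i^\top A_em_j)^2$ and $\sum_{i,j}s_{ij}^2\le CN\eps$. So \eqref{eq:grad}, Cauchy--Schwarz and \eqref{eq:eta} give
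\begin{equation}\label{eq:thermal}
4\partial_tF(1,\eta I)-\E\ip M{\cS M}\le Cb^2\sum_{i,j}s_{ij}\E\|\Sigma_{ij}\|_\F\le Cb^3N\sqrt{\eps/h}\le Cb^3Nh .
\end{equation}

\emph{A fixed direction.} Let $G$ be a deterministic tuple with $0\preceq G_i\preceq I$. Add to $\cY$ the observations $\cY'=(hG_i^{1/2}x_i+g_i')_i$, with fresh noise. Let $\ell$ and $\ell'$ be the log-likelihood ratios of $\cY$ and $(\cY,\cY')$ against pure noise. Each has the form
\[
\log\int\exp\Big(\ip{\xi(x')}{\xi(x)+g}-\tfrac12\|\xi(x')\|^2\Big)\,\mathbb P(dx'),
\]
where $\xi(x)$ lists the noiseless observations. This function is $Cb^2\sqrt N$-Lipschitz in $g$, and it changes by at most $Cb^4$ when one $x_i$ changes. By Gaussian concentration and the bounded differences inequality, $\ell$ and $\ell'$ are sub-Gaussian about their means with variance proxy $Cb^8N$. By Jensen and Cauchy--Schwarz, so is $\kappa=\E[\ell'|\cY]-\ell$.

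Now $\kappa$ is the divergence of the conditional law of $\cY'$ given $\cY$ from the standard Gaussian. It is therefore at least half the squared norm of the conditional mean, that is, $\kappa\ge\frac{h^2}2\ip GM$. Monotonicity of the gradient gives
\[
\E\kappa=F(1,\eta I+h^2G)-F(1,\eta I)\le\tfrac{h^2}2\ip G{Q^+}.
\]
Hence $\ip G{M-Q^+}\le2h^{-2}(\kappa-\E\kappa)$, and
\begin{equation}\label{eq:mgf}
\log\E\exp\big(\beta\ip G{M-Q^+}\big)\le C\beta^2b^8Nh^{-4}\qquad\text{for all }\beta\ge0.
\end{equation}

\emph{The random direction $\cS M$.} Because $\cS$ averages many small terms, $\cS M$ can be read off from a very noisy copy of $M$. Let $Z$ be an independent tuple with standard Gaussian entries. Let $G_i$ be the Frobenius projection of $(\cS(M+h^{-3}Z))_i/(K_1b^2)$ onto the convex set $\{0\preceq G_i\preceq I\}$. That set contains $(\cS M)_i/(K_1b^2)$, so
\begin{equation}\label{eq:approx}
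\E\|K_1b^2G-\cS M\|^2\le h^{-6}\,\E\|\cS Z\|^2\le k^2h^{-6}\sum_{i,j}s_{ij}^2\le CNh^2 .
\end{equation}
By data processing, $I(G;\cY)\le I(M;h^3M+Z)\le h^6b^4N/2$. Apply the Donsker--Varadhan inequality to the joint law of $(G,\cY)$ and the product of its marginals. With \eqref{eq:mgf}, it gives
\[
\beta\,\E\ip G{M-Q^+}\le h^6b^4N/2+C\beta^2b^8Nh^{-4}.
\]
Taking $\beta=h^5/b^2$ yields $\E\ip G{M-Q^+}\le Cb^6Nh$. By \eqref{eq:approx} and $\|M-Q^+\|\le2b^2\sqrt N$, we get $\E\ip{\cS M}{M-Q^+}\le Cb^8Nh$. Finally,
\[
\E\ip M{\cS M}=\ip Q{\cS Q}+\E\ip{\cS M}{M-Q^+}+\ip{\cS Q}{Q^+-Q},
\]
and the last term is at most $K_1b^2(\tau(\eta+h^2)-\tau(\eta))\le Cb^4Nh$. Combining this with \eqref{eq:thermal} proves the lemma.
\end{proof}

\subsection{Upper bound}
First suppose that $\|x_i\|\le b$, and take $\eta$ and $Q$ from Lemma~\ref{lem:decouple}. For every $R\succeq0$, the tangent plane at $(1,\eta I)$ gives
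\[
\sum_i\psi_i(R_i)=F(0,R)\ge F(1,\eta I)-\partial_tF(1,\eta I)+\tfrac12\ip Q{R-\eta I}.
\]
Optimize over each $R_i$, and use $F(1,0)\le F(1,\eta I)$ and $\ip Q{\eta I}\le b^2Nh$. This yields
\begin{equation}\label{eq:bounded}
F(1,0)\le\Phi(Q)+Cb^8N\eps^{1/8}.
\end{equation}

To remove the bound on the priors, note that any coupled vectors $\xi,\xi'$ satisfy
\begin{equation}\label{eq:cont}
\sD(\xi')\ge\sD(\xi)-\|\xi'-\xi\|_{L^2}\|\xi\|_{L^2}.
\end{equation}
Indeed, the log-likelihood ratio $\ell$ of $\xi+g$ against $g$ is convex, and its gradient is the posterior mean of $\xi$. So $\sD(\xi')\ge\E\ell(\xi'+g)\ge\E\ell(\xi+g)+\E\ip{\xi'-\xi}{\nabla\ell(\xi+g)}$.

Let bars refer to the truncated vectors $\bar x_i=x_i\one\{\|x_i\|\le b\}$, for which $\|x_i-\bar x_i\|_{L^2}\le Cb^{-3}$. By \eqref{eq:cont}, $F(1,0)\le\bar F(1,0)+CNb^{-3}$, and $\bar\psi_i(R)\le\psi_i(R)+\frac\alpha2\tr R$ with $\alpha=Cb^{-3}$. The latter implies $\psi_i^*(Q_i-\alpha I)\le\bar\psi_i^*(Q_i)$. Lemma~\ref{lem:tangent} then gives $\bar\Phi(Q)\le\Phi^\star+CNb^{-3}$ for all $Q\succeq0$. Applying \eqref{eq:bounded} to the truncated model,
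\[
F(1,0)\le\Phi^\star+CN(b^8\eps^{1/8}+b^{-3}).
\]
The choice $b=\eps^{-1/88}$ proves \eqref{eq:goal}, since $3/88>1/30$. \qed

\section{Proof of the limits on performance}\label{sec:lower}
We solve the variational problem for Gaussian factors and then differentiate it.

\subsection{Optimization of the formula}
For standard Gaussian $x_i$ we have $\psi_i(R)=\frac12(\tr R-\log\det(I+R))$. It follows that $\psi_i^*(Q)=\frac12\tr\varphi(Q)$ for $0\preceq Q\prec I$, where
\[
\varphi(y)=-y-\log(1-y)=\sum_{r\ge2}y^r/r,
\]
and that $\psi_i^*(Q)=\infty$ for all other $Q\succeq0$. For a symmetric nonnegative $T$ and $y\in[0,1)^N$, let $\cG_T(y)=\frac12y^\top Ty-\sum_i\varphi(y_i)$. The next lemma rests on a hidden concavity familiar from sublinear elliptic equations \cite{brezis}.

\begin{lemma}[The fixed point]\label{lem:fixed}
Let $q=q(T)$ and $\Delta=\diag(\one-q)$.
\begin{enumerate}[label=(\alph*)]
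\item $\cG_T(q)-\cG_T(y)\ge\frac16\sum_i|y_i-q_i|^3$ for all $y$.
\item If $\sum_{i,j}|T_{ij}-T'_{ij}|\le tN$, then $\|q(T)-q(T')\|_1\le(6t)^{1/3}N$.
\item $\|\Delta T\Delta\|_\op\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximizer $y^*$ exists because $\varphi$ diverges at $1$. In the variables $z_i=y_i^2$ we have $\cG_T=f-g$, where $g=\frac13\sum_iz_i^{3/2}$. The function $f$ is concave, since $\sqrt{z_iz_j}$ is concave and $z^{r/2}$ is convex for $r\ge2$. Optimality along the segment from $z^*$ to $z$ gives $f(z)-f(z^*)\le\ip{\nabla g(z^*)}{z-z^*}$. Therefore
\[
\cG_T(y^*)-\cG_T(y)\ge g(z)-g(z^*)-\ip{\nabla g(z^*)}{z-z^*}=\tfrac16\sum_i(y_i-y_i^*)^2(2y_i+y_i^*).
\]
The first-order conditions say that $y^*$ solves \eqref{eq:fixed}. On each connected component of $T$, any solution is either zero or strictly positive. A positive solution is an interior critical point of a concave function of $z$, so it equals $y^*$ there. Thus $y^*=q$, which proves (a).

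Since $|\cG_T-\cG_{T'}|\le tN/2$, we have $\cG_T(q)-\cG_T(q(T'))\le tN$. So (b) follows from (a) and H\"older's inequality.

On a component where $q>0$, the identity $\Delta Tq=q$ and the Perron--Frobenius theorem give $\|\Delta^{1/2}T\Delta^{1/2}\|_\op=1$. On a component where $q=0$, expanding $\cG_T\le0$ at the origin gives $y^\top Ty\le\|y\|^2$ for $y\ge0$, so $\|T\|_\op\le1$ there. This proves (c).
\end{proof}

\begin{lemma}[The components separate]\label{lem:separate}
Suppose that the priors are standard Gaussian and every $A_e$ is diagonal. Let $(T_a)_{ij}$ be the sum of $(A_e)_{aa}^2$ over the observations attached to $\{i,j\}$. Then $\Phi^\star=\frac12\sum_a\max\cG_{T_a}$.
\end{lemma}

\begin{proof}
Given $0\preceq Q_i\prec I$, put $y_i^a=\sqrt{(Q_i^2)_{aa}}$. For $A=\diag(\alpha_1,\dots,\alpha_k)$, the inequality $2|\alpha_a\alpha_b|\le\alpha_a^2+\alpha_b^2$ and Cauchy--Schwarz give
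\[
\tr(Q_iAQ_jA)=\sum_{a,b}\alpha_a\alpha_b(Q_i)_{ab}(Q_j)_{ab}\le\sum_a\alpha_a^2\,y_i^ay_j^a .
\]
Since $z\mapsto\varphi(\sqrt z)$ is convex, Jensen's inequality gives $\tr\varphi(Q_i)\ge\sum_a\varphi(y_i^a)$. Hence $\Phi(Q)\le\frac12\sum_a\cG_{T_a}(y^a)$, with equality when all $Q_i$ are diagonal.
\end{proof}

\subsection{From information to error}
Add to \eqref{eq:model} a second family of observations with diagonal matrices $\sqrt t\,A_e'$, where $t\le1$. Let $T_a'$ be the matrices associated with the $A_e'$ in Lemma~\ref{lem:separate}, and let $F_t$ be the value of $F(1,0)$ for the enlarged model. In both applications below, the enlarged model satisfies the assumptions of Section~\ref{sec:info} and $T_a'$ has row sums at most $C$. Put $q^{a,t}=q(\lambda_aS+tT_a')$. By \eqref{eq:goal} and Lemma~\ref{lem:separate},
\[
F_t-F_0\le\frac t4\sum_a(q^{a,t})^\top T_a'q^{a,t}+CN\eps^{1/30}.
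\]
Lemma~\ref{lem:fixed}(b) gives $\|q^{a,t}-q^a\|_1\le CNt^{1/3}$. Since $F_t$ is convex, its derivative at $0$ is at most $(F_t-F_0)/t$. Taking $t=\eps^{1/40}$, we obtain
\begin{equation}\label{eq:probe}
\sum_e\E\big(\E[x_i^\top A_e'x_j\mid Y]\big)^2\le\frac12\sum_a(q^a)^\top T_a'q^a+CN\eps^{1/120}.
\end{equation}

With $A_e'=\sqrt{S_{ij}}\,\Theta$, the left side is $\E\|\E[X|Y]\|_S^2$. The risk of any estimator is at least $\E\|X\|_S^2$ minus this quantity, which proves the first claim of Theorem~\ref{thm:lower}.

Next attach to each pair of features the matrix whose only nonzero entry is $N^{-1/2}$, in position $(a,a)$. Then \eqref{eq:probe} bounds the off-diagonal part of $\E[u_au_a^\top|Y]$. The diagonal contributes at most $3d\le3N^2\eps$, so
\[
\E\big\|\E[u_au_a^\top|Y]\big\|_\F^2\le(dr_a^\star)^2+CN^2\eps^{1/120}.
\]
The second claim follows because $\E\ip{\hat u}{u_a}^2\le\E\|\E[u_au_a^\top|Y]\|_\F$. \qed

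\section{Proof of optimality of weighted PCA}\label{sec:upper}
We construct an oracle that depends on the unknown factors and has error close to $\cR^\star$. We then show that $V$ nearly contains the oracle and has dimension much smaller than $N$. These two facts let the held-out entries find an estimate as good as the oracle.

\subsection{Notation and preliminaries}
Fix an integer $L\ge1$. In this section and the appendices, $C_L$ may depend on $L,K,k$. The symbol $o(1)$ denotes a quantity that tends to zero with $\eps$ for fixed $L,B,K,k$, uniformly in everything else, and $o(N)=N\cdot o(1)$. Until Section~\ref{sec:refit} we condition on $\omega$.

Let $W$ be the symmetric matrix with entries $\sqrt{S'_{ij}}E_{ij}$, and let $\tilde q^a=q(\lambda_aS')$. When a component $a$ is fixed, we write
\[
\theta=\theta_a,\quad D=D_a,\quad T=\lambda_aS',\quad q=\tilde q^a,\quad\sigma=\one-q,\quad\Delta=\diag(\sigma).
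\]
By \eqref{eq:fixed}, $\sigma_i\ge c$ and
\begin{equation}\label{eq:ident}
Tq=\Delta^{-1}q,\qquad D=\Delta^{-1}+\diag(T\sigma).
\end{equation}
The second identity is the reason that the weights do not depend on $q$. We study
\[
H=D^{1/2}(I-\tilde Y_a)D^{1/2}=D-\theta W-\theta\,S'\circ X
\]
through sums over self-avoiding paths. For $f\in\R^N$, set $\Gamma_{-1}f=0$, $\Gamma_0f=f$ and
\[
(\Gamma_\ell f)_i=\sum_{i=i_0,i_1,\dots,i_\ell\text{ distinct}}\ \prod_{t=0}^{\ell-1}\big(\theta\sigma_{i_t}W_{i_ti_{t+1}}\big)\,f_{i_\ell}.
\]
Squares of vectors are entrywise. The following lemma is proved in Appendix~\ref{app:paths}.

\begin{lemma}[Path sums]\label{lem:paths}
Let $f$ be independent of the noise, with $\|f_i\|_{L^8}\le C$ for all $i$, and let $0\le\ell\le L+1$.
\begin{enumerate}[label=(\alph*)]
\item $\E(\Gamma_\ell f)_i^2\le[(\Delta^2T)^\ell\,\E f^2]_i$, and the variables $(\Gamma_\ell f)_i$ for different $\ell$ are orthogonal.
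\item $\|(\Gamma_\ell f)_i\|_{L^8}\le C_L$. Discarding the paths that meet one or two given indices other than $i$ changes $(\Gamma_\ell f)_i$ by $o(1)$ in $L^8$.
\item $\theta W\Gamma_\ell f=\Delta^{-1}\Gamma_{\ell+1}f+\diag(T\sigma)\Gamma_{\ell-1}f+o(1)$, entrywise in $L^2$.
\end{enumerate}
\end{lemma}

Take coefficients $c_\ell\in[0,1]$ with $c_0=1$ and $c_{L+1}=0$. Part (c), \eqref{eq:ident} and summation by parts give
\begin{equation}\label{eq:parts}
(D-\theta W)\sum_{\ell=0}^Lc_\ell\Gamma_\ell f=\Delta^{-1}f+\sum_{\ell=0}^L(c_\ell-c_{\ell+1})\big(\diag(T\sigma)\Gamma_\ell-\Delta^{-1}\Gamma_{\ell+1}\big)f+o(1).
\end{equation}

We also need the vectors $\zeta(t)=(\Delta^2T)^tq$, written $\zeta^a(t)$ when the component matters. They decrease in $t$, because $\zeta(t)-\zeta(t+1)=(\Delta^2T)^tq^2$. By \eqref{eq:ident} and the symmetry of $T$,
\[
q^\top\Delta^{-2}\big(\zeta(t)-\zeta(t+1)\big)=\sum_i\frac{q_i^2}{\sigma_i^2}\,\zeta_i(t)\ge\sum_i\zeta_i(t)^3 .
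\]
Summing over $t<L$ gives $L\sum_i\zeta_i(L)^3\le CN$. Thus, even at the phase transition,
\begin{equation}\label{eq:tail}
\|\zeta(L)\|_1\le CNL^{-1/3}.
\end{equation}

\subsection{The oracle and the weighted PCA subspace}
For each component, define
\[
m^a=\sum_{\ell=0}^L\Gamma_\ell f\in\R^N,\qquad\text{where }f_i=\tilde q_i^ax_{ia}.
\]
Let $m_i=(m_i^1,\dots,m_i^k)$ and $\xi_i=(x_i,m_i)\in\R^{2k}$. Put
\[
\Sigma_i=\begin{pmatrix}I&\diag(\tilde q_i^a)_a\\ \diag(\tilde q_i^a)_a&\diag(\tilde q_i^a-\zeta_i^a(L+1))_a\end{pmatrix},\qquad Z_i=\xi_i\xi_i^\top-\Sigma_i .
\]
The next lemma is proved in Appendix~\ref{app:moments}.

\begin{lemma}[Moments of the oracle]\label{lem:moments}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\E Z_i=o(1)$, and $\E[Z_i\otimes Z_j]=o(1)$ for $i\ne j$.
\item $\sum_jw_jZ_j=o(1)$ in $L^3$ for all deterministic $w_j\in[0,\eps]$ with $\sum_jw_j\le K$.
\item $\E\|m_i\|^6\le C+o(1)$, where $C$ does not depend on $L$.
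\end{enumerate}
\end{lemma}

The oracle is $X^\circ_{ij}=m_i^\top\Theta m_j$. With $J=\diag(\Theta,-\Theta)$ we have $X_{ij}-X^\circ_{ij}=\xi_i^\top J\xi_j$. Part (a) therefore gives, for every pair $i\neq j$,
\begin{equation}\label{eq:oracle}
\E(X_{ij}-X^\circ_{ij})^2=\tr(\Sigma_iJ\Sigma_jJ)+o(1)\le\sum_a\lambda_a(1-\tilde q_i^a\tilde q_j^a)+o(1).
\end{equation}

\begin{lemma}[The weighted PCA subspace]\label{lem:subspace}
For every $a$,
\[
\E\|P^\perp m^a\|^2\le C\delta^{-2}L^{-1/3}N+o(N),\qquad\E\dim V\le C\delta N+o(N).
\]
\end{lemma}

\begin{proof}
Fix $a$, and let $\Pi$ be the spectral projection of $\tilde Y_a$ for $[1-\delta,1+\delta]$. Let $f_i=q_ix_{ia}$. By Lemma~\ref{lem:moments}(b), H\"older's inequality and \eqref{eq:ident},
\[
\theta[(S'\circ X)m^a]_i=\theta\sum_b\theta_bx_{ib}\sum_jS'_{ij}x_{jb}m_j^a=x_{ia}(Tq)_i+o(1)=(\Delta^{-1}f)_i+o(1)
\]
in $L^2$. Subtracting this from \eqref{eq:parts} with $c_0=\dots=c_L=1$ leaves
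\[
Hm^a=\diag(T\sigma)\Gamma_Lf-\Delta^{-1}\Gamma_{L+1}f+o(1).
\]
For $\ell\in\{L,L+1\}$, Lemma~\ref{lem:paths}(a) gives $\E\|\Gamma_\ell f\|^2\le\one^\top(\zeta(\ell)-\zeta(\ell+1))\le\|\zeta(L)\|_1$. So $\E\|Hm^a\|^2\le CNL^{-1/3}+o(N)$ by \eqref{eq:tail}. The first claim follows because $D\succeq I$ and
\[
\|P^\perp m^a\|\le\|D^{-1/2}(I-\Pi)D^{1/2}m^a\|\le\delta^{-1}\|(I-\tilde Y_a)D^{1/2}m^a\|\le\delta^{-1}\|Hm^a\|.
\]

For the second claim, we approximately invert $H$ on a random vector. Let $g$ be an independent standard Gaussian vector and $L'=\lceil1/\delta\rceil$. Set
\[
f=\Delta D^{1/2}g,\qquad w=\sum_{\ell=0}^{L'}(1-\ell/L')\,\Gamma_\ell f .
\]
By Lemmas~\ref{lem:paths}(a) and~\ref{lem:fixed}(c),
\[
\E\|\Gamma_\ell f\|^2\le C\one^\top(\Delta^2T)^\ell\sigma^2=C\sigma^\top(\Delta T\Delta)^\ell\sigma\le CN .
\]
Orthogonality in $\ell$, and \eqref{eq:parts} with $L'$ in place of $L$, then give
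\[
\E\|w\|^2\le CL'N,\qquad\E\|(D-\theta W)w-D^{1/2}g\|^2\le CN/L'+o(N).
\]
A path is determined by its edge set and its last vertex, and the entries of $f$ are independent and centered. Hence $\E w_jw_l=0$ for $j\ne l$. As $w$ is independent of $x$,
\[
\E\|(S'\circ X)w\|^2=\sum_{i,j}(S'_{ij})^2\,\E X_{ij}^2\,\E w_j^2=o(N).
\]
Now $g=(I-\tilde Y_a)D^{1/2}w+D^{-1/2}(D^{1/2}g-Hw)$, and $\Pi$ is independent of $g$. Therefore
\[
\E\operatorname{rank}\Pi=\E\|\Pi g\|^2\le C(\delta^2L'+1/L')N+o(N)\le C\delta N+o(N).
\]
Summing over $a$ finishes the proof.
\end{proof}

\subsection{Refitting}\label{sec:refit}
The last ingredient is proved in Appendix~\ref{app:noise}.

\begin{lemma}[Held-out noise]\label{lem:noise}
Let $\cE$ be an $N\times N$ matrix with independent centered entries.
\begin{enumerate}[label=(\alph*)]
\item $\E\|\cE\|_{\infty\to1}\le C(N\,\E\|\cE\|_\F^2)^{1/2}$, and $\sup_{M\in\cK}|\ip\cE M|\le2B^2\|\cE\|_{\infty\to1}$.
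\item Suppose that the variances in each row and column sum to at most $\nu$, and let $I-P^\perp$ be a fixed orthogonal projection of rank $r$. Then
\[
\E\sup_{M\in\cK}\big\{|\ip\cE M|-B^3\tr(P^\perp M)\big\}\le C(1+\nu)\big(NB^{-1/2}+B^3\sqrt{rN}\big).
\]
\end{enumerate}
\end{lemma}

Take $L=\lceil B^{54}\rceil$. Expectations now include $\omega$. Truncate the oracle by setting $\bar m_i=m_i\one\{m_i^\top\Theta m_i\le B^2\}$ and $\bar X_{ij}=\bar m_i^\top\Theta\bar m_j$, so that $\bar X\in\cK$. For small $\eps$, Lemma~\ref{lem:moments}(c) and the H\"older and Markov inequalities give
\begin{equation}\label{eq:trunc}
\E\|m_i-\bar m_i\|^2\le CB^{-4},\qquad\E(\bar X_{ij}-X^\circ_{ij})^2\le CB^{-2}.
\end{equation}
Since $\delta^{-2}L^{-1/3}\le B^{-4}$, Lemma~\ref{lem:subspace} yields
\begin{equation}\label{eq:penalty}
B^3\,\E\tr(P^\perp\bar X)=B^3\sum_a\theta_a\E\|P^\perp\bar m^a\|^2\le CN/B+o(N).
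\end{equation}
Lemma~\ref{lem:fixed}(b) and Jensen's inequality give $\E\|\tilde q^a-q^a\|_1\le CNp^{1/3}$. With \eqref{eq:oracle} and \eqref{eq:trunc}, this implies
\begin{equation}\label{eq:barrisk}
\E\|\bar X-X\|_S^2\le\cR^\star+CN(p^{1/3}+1/B)+o(N).
\end{equation}

Define strictly upper triangular matrices by
\[
\cE^1_{ij}=\frac2p\,\omega_{ij}\sqrt{S_{ij}}\,E_{ij},\qquad\cE^2_{ij}=2\Big(\frac{\omega_{ij}}p-1\Big)S_{ij}X_{ij}.
\]
Up to a constant, the objective in \eqref{eq:refit} is $\|M-X\|_S^2-\ip{\cE^1+\cE^2}M+B^3\tr(P^\perp M)$. It is quadratic and $\cK$ is convex, so its value at $\bar X$ exceeds its minimum by at least $\|\hat X-\bar X\|_S^2$. Hence
\begin{multline}\label{eq:basic}
\|\hat X-X\|_S^2+\|\hat X-\bar X\|_S^2\le\|\bar X-X\|_S^2+2B^3\tr(P^\perp\bar X)\\
+2\sup_{M\in\cK}\big\{|\ip{\cE^1}M|-B^3\tr(P^\perp M)\big\}+2\sup_{M\in\cK}|\ip{\cE^2}M| .
\end{multline}
Given $\omega$, $x$ and the retained entries, $V$ is fixed and $\cE^1$ satisfies Lemma~\ref{lem:noise}(b) with $\nu=4K/p^2$. By Lemma~\ref{lem:subspace}, the first supremum has expectation at most
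\[
Cp^{-2}N(B^{-1/2}+B^3\sqrt\delta)+o(N)\le CNB^{-1/10}+o(N).
\]
Given $x$, the matrix $\cE^2$ has independent centered entries, and $\E\|\cE^2\|_\F^2\le CN\eps/p$. So the second supremum has expectation $o(N)$ by Lemma~\ref{lem:noise}(a). Inserting \eqref{eq:penalty} and \eqref{eq:barrisk} in \eqref{eq:basic}, we obtain for $\eps\le\eps_0(B,K,k)$ that
\begin{equation}\label{eq:final}
\E\|\hat X-X\|_S^2+\E\|\hat X-\bar X\|_S^2\le\cR^\star+CNB^{-1/15}.
\end{equation}
This proves Theorem~\ref{thm:upper}. \qed

\section{Conclusion}
When no single entry is very informative, one variational formula gives the information in heteroscedastic and incomplete data, however the variances are arranged. For Gaussian factors it reduces to the equation \eqref{eq:fixed}, and weighted PCA with refitting attains the optimal error.

Several questions remain. We assumed that the rank is fixed and that the signal and noise variances are known. The exponents and tuning parameters were chosen to simplify the proofs and are not practical recommendations. For non-Gaussian priors the Bayes risk can be smaller than $\cR^\star$, and we do not show that it can be reached efficiently. For very sparse priors this is believed to be impossible even with homoscedastic noise. For priors such as random signs, it would be interesting to find an efficient method that is optimal on every profile.

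\appendix

\section{Proof of Lemma~\ref{lem:paths}}\label{app:paths}
Give a path $\pi=(i_0,\dots,i_\ell)$ the weight $w(\pi)=\prod_{t<\ell}\sigma_{i_t}^2T_{i_ti_{t+1}}$. Given $f$, a sum over any family of paths from $i$ is a multilinear polynomial in the noise, and distinct paths give distinct monomials. Its conditional second moment is $\sum_\pi w(\pi)f_{i_\ell}^2$. This proves (a).

By hypercontractivity \cite[Section 3]{moo}, a multilinear polynomial of degree $\ell$ in independent centered variables, with unit variance and eighth moment at most $K$, has $L^8$ norm at most $C^\ell$ times its $L^2$ norm. With Minkowski's inequality, the squared $L^8$ norm of a path sum is thus at most $C_L\sum_\pi w(\pi)$. The paths from $i$ have total weight at most $C_L$. Those through a given $j\ne i$ have total weight at most $C_L\eps$, since the step into $j$ has weight at most $C\eps$. This proves (b).

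For (c), expand $\sum_j\theta W_{ij}(\Gamma_\ell f)_j$ and sort the paths from $j$ into three classes.
\begin{itemize}
\item Paths that avoid $i$ contribute exactly $\sigma_i^{-1}(\Gamma_{\ell+1}f)_i$.
\item Paths whose second vertex is $i$ contribute $\sum_jT_{ij}\sigma_jE_{ij}^2\,U_j$, where $U_j$ is $(\Gamma_{\ell-1}f)_i$ without the paths through $j$. By (b) and H\"older's inequality, replacing $U_j$ by $(\Gamma_{\ell-1}f)_i$ costs $o(1)$ in $L^2$. Expanding the fourth power shows that $\sum_jT_{ij}\sigma_j(E_{ij}^2-1)$ has $L^4$ norm at most $C\sqrt\eps$. The contribution is therefore $(T\sigma)_i(\Gamma_{\ell-1}f)_i+o(1)$.
\item A path that visits $i$ later does not use the edge $\{i,j\}$. Together with that edge, it forms a cycle through $i$ with a possibly empty path attached at $i$. The monomial is multilinear, and it arises at most twice, once for each orientation of the cycle. So this class has second moment at most $2\sum_jT_{ij}\,C_L\eps=o(1)$. \qed
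\end{itemize}

\section{Proof of Lemma~\ref{lem:moments}}\label{app:moments}
Part (a) implies (b). Indeed, by (a) and Lemma~\ref{lem:paths}(b), the sum in (b) has second moment at most $o(1)+C_L\sum_jw_j^2=o(1)$. It is also bounded by $C_L$ in $L^4$, so it is $o(1)$ in $L^3$ by interpolation.

We prove (a) by induction on $L$. For $L=0$ we have $m_i^a=\tilde q_i^ax_{ia}$ and $q-\zeta(1)=q^2$, so the $Z_i$ are independent and centered. Let $L\ge1$ and fix $i\ne j$. By Lemma~\ref{lem:paths}(b), we may discard the paths through $j$ from $m_i$ and the paths through $i$ from $m_j$, at cost $o(1)$. After this change,
\begin{equation}\label{eq:cavity}
m_i^a=\tilde q_i^ax_{ia}+\theta_a\sigma_i^a\sum_{l\ne i,j}W_{il}\,\mu_l^a,
\end{equation}
where $\sigma^a=\one-\tilde q^a$ and $\mu_l^a$ is the oracle of depth $L-1$ without the paths that meet $\{i,j\}$. The same formula holds for $m_j$.

Let $\mathcal F$ be generated by the factors and noise entries that involve neither $i$ nor $j$. Given $\mathcal F$, the vectors $\xi_i$ and $\xi_j$ are independent. The upper and off-diagonal blocks of $\E[\xi_i\xi_i^\top|\mathcal F]$ equal those of $\Sigma_i$, while
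\[
\E[m_i^am_i^b|\mathcal F]=\one\{a=b\}(\tilde q_i^a)^2+\theta_a\theta_b\sigma_i^a\sigma_i^b\sum_{l\ne i,j}S'_{il}\,\mu_l^a\mu_l^b .
\]
Restore the discarded paths and the term $l=j$, and apply (b) at depth $L-1$. Up to $o(1)$ in $L^2$, the right side is zero for $a\ne b$. For $a=b$ it is the $i$th entry of
\[
q^2+\Delta^2T(q-\zeta(L))=q-\zeta(L+1).
\]
Thus $\E[Z_i|\mathcal F]$ and $\E[Z_j|\mathcal F]$ are $o(1)$ in $L^2$, and conditional independence gives (a).

For (c), use the exact version of \eqref{eq:cavity} in which only $i$ is removed. Rosenthal's inequality, applied conditionally on the $\mu_l^a$, gives
\[
\E|m_i^a|^6\le C\Big(1+\E\Big[\sum_lS'_{il}(\mu_l^a)^2\Big]^3+\sum_l(S'_{il})^3\,\E|\mu_l^a|^6\Big).
\]
The middle term is at most $K^3+o(1)$ by (b) at depth $L-1$ and Lemma~\ref{lem:paths}(b). The last term is at most $C_L\eps^2$. \qed

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}
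We use two classical inequalities. The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{adler} says that, of two Gaussian processes with the same mean function, the one with larger increment variances has the larger expected supremum. Grothendieck's inequality (see \cite{guedon}) says that $|\sum_{i,j}\cE_{ij}\ip{y_i}{z_j}|\le2\|\cE\|_{\infty\to1}$ for vectors $y_i,z_j$ in the unit ball of a Hilbert space. The latter gives the second claim of (a).

Let $b>0$, and let $\phi$ be a continuous function of $(y,z)\in[-b,b]^{2N}$. Let $\tilde\cE=\sqrt{\pi/2}\,(\cE-\cE')$, where $\cE'$ is an independent copy. By symmetrization and Jensen's inequality, $\E\sup\{y^\top\cE z-\phi\}$ can only increase if each $\cE_{ij}$ is replaced by $g_{ij}\tilde\cE_{ij}$, with independent standard Gaussians $g_{ij}$. Moreover,
\[
(y_iz_j-y_i'z_j')^2\le2b^2(y_i-y_i')^2+2b^2(z_j-z_j')^2 .
\]
Conditioning on $\tilde\cE$ and applying Sudakov--Fernique therefore gives
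\begin{equation}\label{eq:sf}
\E\sup_{y,z}\{y^\top\cE z-\phi(y,z)\}\le\E\sup_{y,z}\{\ip hy+\ip{h'}z-\phi(y,z)\}.
\end{equation}
Here $h_i$ is an independent standard Gaussian times $\sqrt2\,b$ times the norm of row $i$ of $\tilde\cE$, and $h'$ is defined likewise from the columns. With $b=1$ and $\phi=0$, the right side is $\E\|h\|_1+\E\|h'\|_1\le C(N\E\|\cE\|_\F^2)^{1/2}$. This proves (a).

For (b), take $b=B^{5/4}$ and $\phi=\frac14B^3(\|P^\perp y\|^2+\|P^\perp z\|^2)$. Let $\Xi=\sup\{y^\top\cE z-\phi\}$ and $P=I-P^\perp$. We have $\E hh^\top\preceq Cb^2\nu I$ and
\[
\ip hy-\tfrac14B^3\|P^\perp y\|^2\le b\sqrt N\,\|Ph\|+B^{-3}\|h\|^2,
\]
and likewise for $h'$. So \eqref{eq:sf} gives $\E\Xi\le C(B^{5/2}\sqrt{\nu rN}+\nu NB^{-1/2})$.

Given $M\in\cK$, let $z$ be a centered Gaussian vector with covariance $M$, and let $\bar z$ be $z$ clipped entrywise to $[-b,b]$. Gaussian tails give $\E_z(z_i-\bar z_i)^2\le CB^{-4}$. Write
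\[
M=\E_z\bar z\bar z^\top+\E_z(z-\bar z)z^\top+\E_z\bar z(z-\bar z)^\top .
\]
By Grothendieck's inequality, the last two terms contribute at most $CB^{-1}\|\cE\|_{\infty\to1}$ to $|\ip\cE M|$. The first contributes at most
\[
\Xi+\tfrac12B^3\,\E_z\|P^\perp\bar z\|^2\le\Xi+B^3\tr(P^\perp M)+CN/B .
\]
The supremum in (b) is thus at most $\Xi+CB^{-1}(N+\|\cE\|_{\infty\to1})$. Taking expectations and using (a) proves (b). \qed

\section{Proof of Corollary~\ref{cor:comp}}\label{app:comp}
Theorem~\ref{thm:lower} and \eqref{eq:final} give $\E\|\hat X-\bar X\|_S^2\le CNB^{-1/15}$ for small $\eps$. The entrywise square of $\hat X-\bar X$ is $\hat X\circ\hat X-2\hat X\circ\bar X+\bar X\circ\bar X$. Each of these products is positive semidefinite with diagonal at most $B^4$. By Grothendieck's inequality, replacing $S$ by $S^0$ costs at most $CB^4N\eps^{1/4}$. Together with \eqref{eq:trunc}, this gives
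\begin{equation}\label{eq:frob}
\frac1{N^2}\sum_{i\le d<j}\E(\hat X_{ij}-X^\circ_{ij})^2\le CB^{-1/15}+o(1).
\end{equation}

Write $\approx$ for equality up to an error that tends to zero in probability as $\eps\to0$ and then $B\to\infty$. Let $y_a$ and $z_a$ be the feature and sample parts of $m^a/\sqrt N$. Put $\alpha_a=\frac1N\sum_{i\le d}q_i^a$ and $\beta_a=\frac1N\sum_{j>d}q_j^a$. Lemma~\ref{lem:moments}(b) with weights $1/N$, \eqref{eq:tail} and Lemma~\ref{lem:fixed}(b) give
\[
\ip{y_a}{y_b}\approx\one\{a=b\}\alpha_a,\qquad\ip{z_a}{z_b}\approx\one\{a=b\}\beta_a,\qquad\ip{y_a}{u_a}/\sqrt N\approx\alpha_a .
\]
By \eqref{eq:frob}, the feature--sample block of $\hat X/N$ is $\approx\sum_a\theta_ay_az_a^\top$ in Frobenius norm. Up to a vanishing perturbation, this is a singular value decomposition with singular values $\theta_a\sqrt{\alpha_a\beta_a}$.

We may assume $r_a^\star\ge\gamma$, so that $\alpha_a\ge\gamma/K$. Since $q^a\le\lambda_aSq^a$, also $\beta_a\ge\alpha_a/K^2$. The products $\alpha_b\beta_b$ are nonincreasing in $b$, because $q(T)$ is monotone in $T$. The gaps between the $\lambda_b$ therefore separate the $a$th singular value from its neighbors and from zero by at least $c\gamma$. Wedin's perturbation theorem gives $\hat u_a\approx\pm y_a/\sqrt{\alpha_a}$, so
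\[
\ip{\hat u_a}{u_a}^2/d\approx N\alpha_a/d=r_a^\star .
\]
The left side is nonnegative, so the bound on its expectation follows. \qed

\end{document}
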